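\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\V}{{\cal V}}
\newcommand{\M}{{\cal M}}
\newcommand{\AN}{{\bf AN}_2}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Solvable Varieties of Lie Algebras of Exponential Growth\\
and a Gap in Codimension Growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a solvable variety of Lie algebras in characteristic zero has
exponentially bounded codimensions if and only if it does not contain
Volichenko's variety $\AN$.
Consequently the codimensions of a solvable variety satisfy either
$c_n\leq C^n$ or $c_{n+1}\geq\sqrt{n!}$ for all $n$, and a standard identity
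forces the first alternative.
\end{abstract}

\section{Introduction}

The codimension sequence $c_n$ is the basic numerical invariant of a variety
of algebras.
For associative algebras every nontrivial identity makes it exponentially
bounded \cite{Reg}.
For Lie algebras this is false, and one has to ask which varieties have
exponential growth.
Volichenko \cite{Vol} showed that the variety $\AN$ defined by
\begin{equation}
  [\,[[x_1,x_2],x_3],\,[[x_4,x_5],x_6]\,]=0 \label{an}
\end{equation}
has almost exponential growth: its codimensions are not exponentially bounded,
but those of all its proper subvarieties are.
The purpose of this article is to show that $\AN$ is the only obstruction to
exponential growth among solvable varieties of any derived length.

Exponential bounds are known for varieties with Capelli identities \cite{Mis},
for Lie algebras of vector fields \cite{Raz}, and for varieties with nilpotent
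commutator subalgebra \cite{MP}.
At the lower end, Mishchenko found all solvable varieties of almost polynomial
growth; see \cite{Mis}.
At the upper end, Petrogradsky \cite{Pet} computed the growth of polynilpotent
varieties and built a scale of superexponential growth types.
We know of no earlier criterion for exponential growth that covers all solvable
varieties, nor of a result excluding solvable varieties with growth strictly
between exponential and $\sqrt{n!}$.
We obtain both here. Non-solvable varieties are not settled.

Section 2 contains the definitions and the statement.
In section 3 we derive an identity that holds in every variety not containing
$\AN$.
In section 4 we show how such identities allow many arguments to be replaced by
finitely many even and odd variables.
In section 5 we alternate this replacement with a halving procedure and obtain
the exponential bound.

\section{Varieties, codimensions and superalgebras}

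The ground field $K$ has characteristic zero.
For a variety $\V$ of Lie algebras, $c_n(\V)$ is the dimension of the part of
its free algebra that is multilinear in $x_1,\dots,x_n$.
The derived series is $L^{(0)}=L$, $L^{(i+1)}=[L^{(i)},L^{(i)}]$, and $\V$ is
solvable if, for some $l$, all its algebras satisfy $L^{(l)}=0$.
We write
\[
  u_1u_2\cdots u_k\cdot v=[u_1,[u_2,\dots,[u_k,v]\dots]] .
\]

\begin{thm}
Let $\V$ be a solvable variety of Lie algebras over $K$.
\begin{itemize}
\item[\rm(i)] If $\AN\subset\V$, then $c_{n+1}(\V)\geq\sqrt{n!}$ for all $n$.
\item[\rm(ii)] If $\AN\not\subset\V$, then there is a constant $C$ with
$c_n(\V)\leq C^n$ for all $n$.
\end{itemize}
\end{thm}

As in Kemer's work \cite{Kem}, the proof uses odd variables.
The free superalgebra of $\V$ on a superspace $V$ is
$\bigoplus_n\V(n)\otimes_{S_n}V^{\otimes n}$, where $\V(n)$ is the multilinear
part above.
Formulas are written for even elements. The Koszul rule supplies the signs in
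general, including when an odd element is substituted for an even variable in a
multilinear expression.
A multidegree $\nu$ records the degree in each generator, and $|\nu|$ is the
total degree.

Let $H(r)$ be the set of partitions whose diagram does not contain the square of
side $r+1$.
By \cite{BR}, the irreducible $S_k$-module $[\lambda]$ occurs in
$(K^{r|r})^{\otimes k}$ exactly when $\lambda\in H(r)$.
Thus, if $m_\lambda(Y)$ denotes the multiplicity of $[\lambda]$ in a finite
dimensional $S_k$-module $Y$, then
\begin{equation}
  \sum_{\lambda\in H(r)}m_\lambda(Y)\leq
  \dim Y\otimes_{S_k}(K^{r|r})^{\otimes k},\qquad
  \dim[\lambda]\leq(2r)^k\quad(\lambda\in H(r)). \label{hook}
\end{equation}

The next statement combines Latyshev's counting argument \cite{Lat} with the hook
argument of Amitsur and Regev \cite{AR}.
For $B\subset\{1,\dots,k\}$, let $S_B\subset S_k$ be the group of permutations of
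$B$.

\begin{prop}\label{plat}
For every $d$ there is $r=r(d)$ with $(r+1)^2\geq d$ and the following property.
If a left ideal $I\subset KS_k$ meets $KS_B$ nontrivially for every $d$-element
set $B$, then $I$ contains the block of $KS_k$ belonging to each
$\lambda\notin H(r)$.
\end{prop}
{\it Proof:}
Suppose $\pi\in S_k$ is decreasing on a $d$-element set $B$.
Take $0\neq\alpha\in I\cap KS_B$ and $\sigma$ in its support.
Then $\pi\sigma^{-1}\alpha$ expresses $\pi$ modulo $I$ through lexicographically
smaller permutations.
A permutation with no decreasing subsequence of length $d$ is a union of fewer
than $d$ increasing ones. Hence $\dim KS_k/I\leq d^{2k}$.

Let $\mu$ be the square of side $r+1$.
The hook length formula gives $\dim[\mu]\geq((r+1)/6)^{|\mu|}$.
Choose $r$ so that this exceeds $d^{2|\mu|}$.
For $|B|=|\mu|$, the bound just proved applies to $I\cap KS_B$, which therefore
contains the $\mu$-block of $KS_B$.
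The left ideal generated by all these blocks is stable under conjugation, hence
two-sided. By the branching rule it is the sum of the blocks with
$\lambda\supset\mu$. \qed

\section{An identity in varieties not containing $\AN$}

In this section $\V$ need not be solvable.
Let $\M$ be the quotient of the free associative algebra
$K\langle x_1,x_2,\dots\rangle$ by the ideal of all $w$ such that
$w(\ad u_1,\ad u_2,\dots)=0$ identically in $\V$.
Give $\M$ the PBW filtration, in which a product of $k$ Lie elements has degree
at most $k$.
Then $\gr\M$ is commutative, and substitutions of Lie elements for generators act
on $\M$ and on $\gr\M$.

\begin{prop}\label{pcust}
If $\AN\not\subset\V$, there are $d_0\geq1$ and $0\neq\rho_0\in KS_{d_0}$ such
that, in degree $d_0$ of $\gr\M$,
\begin{equation}
  \sum_{\sigma\in S_{d_0}}\rho_0(\sigma)\prod_{i=1}^{d_0}[y_{\sigma(i)},x_i]=0 .
  \label{cust}
\end{equation}
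That is, the corresponding combination of products of the operators
$\ad[y_{\sigma(i)},x_i]$ equals, identically in $\V$, a multilinear combination
of products of fewer than $d_0$ inner derivations.
\end{prop}
{\it Proof:}
Let $G$ be the free nilpotent Lie algebra of class two on $x_1,x_2,\dots$.
By Shmel'kin's embedding theorem \cite{Shm}, the map $x_i\mapsto x_i+t_i$ embeds
the free algebra of $\AN$ into $G\ltimes\bigoplus_iU(G)t_i$, where the second
summand is a free module and an abelian ideal.
Take a multilinear identity $f$ of $\V$ that fails in $\AN$.
For each variable of $f$ write $f=w_i\cdot x_i$, so that $w_i=0$ in $\M$.
Under the embedding $f$ goes to $w_1\cdot x_1+\sum_iw_it_i$.
Hence some $w=w_i$ is nonzero in $U(G)$.

Filter $U(G)$ by giving the $x_i$ degree one and the central elements $[x_i,x_j]$
degree zero.
Commutation with a new generator $x$ acts on the symbol of $w$ as
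$\sum_i[x,x_i]\,\partial/\partial x_i$, which does not kill a symbol of positive
degree.
We repeat this operation, and multiply by a new commutator if the result is a
scalar. We may thus assume that
\[
  w(x_1,\dots,x_{2d})=P+Q .
\]
Here $P$ is a nonzero combination of products of commutators $[x_i,x_j]$, one
product for each perfect matching of the variables.
The term $Q$ is a combination of products of Lie monomials, each product having a
factor of length at least three.

Let $t$ be a new generator. For $S\subset\{1,\dots,2d\}$ put $(p_i,q_i)=(x_i,t)$
if $i\in S$, and $(p_i,q_i)=(t,x_i)$ otherwise. In $\M$ we have
\begin{equation}
  \sum_S(-1)^{|S|}\,p_1\cdots p_{2d}\;w(q_1,\dots,q_{2d})=0 . \label{alt}
\end{equation}

We claim that a product of $m$ Lie elements, alternated in $\alpha$ disjoint pairs
of its factors, has PBW degree at most $m-\alpha/2$.
It suffices to treat distinct free generators.
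The symmetrization map from the symmetric algebra of the free Lie algebra to its
enveloping algebra commutes with permutations of the generators.
In a multilinear commutative product of $m-i$ Lie monomials in $m$ letters, at
most $2i$ letters lie in factors of length greater than one.
If $2i<\alpha$, one of the pairs consists of two factors of length one, and
alternation kills the product. This proves the claim.

A term of $Q$ with $\alpha$ factors of length one and $\beta$ longer factors has
$\alpha+2\beta<2d$.
Its contribution to (\ref{alt}) is alternated in $\alpha$ pairs, so it has degree
at most $2d+\beta+\alpha/2<3d$.
In degree $3d$ of $\gr\M$, equation (\ref{alt}) therefore says that $P$ vanishes
when each $[x,y]$ is replaced by
\begin{equation}
  \omega(x,y)=t^2[x,y]-tx[t,y]+ty[t,x] . \label{om}
\end{equation}

Consider the products of the $\omega$'s over perfect matchings of an ordered set
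of variables, and order the matchings lexicographically as involutions.
After relabelling, $P$ involves the fully nested matching of any $2d$ chosen
variables. Hence a matching with $d$ mutually nested arcs reduces to smaller
ones.
The arcs of each remaining matching split into fewer than $d$ classes without
nesting, and each class is determined by its sets of left and right ends.
Now expand the $m!$ elements $t^{2m}\prod_{i=1}^m[y_{\sigma(i)},x_i]$ by
(\ref{om}).
The last two terms of (\ref{om}) contribute products that depend only on two
subsets of the variables.
So these elements span a space of dimension at most $(2d+2)^{2m}$, and for large
$m$ there is a nontrivial relation
\[
  t^{2m}\sum_{\sigma\in S_m}a_\sigma\prod_{i=1}^m[y_{\sigma(i)},x_i]=0 .
\]
Linearize it in $t$, and substitute $[y_{m+j},x_{m+j}]$, $1\leq j\leq 2m$, for the
new variables. This gives (\ref{cust}) with $d_0=3m$. \qed

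\medskip\noindent
{\bf Remark 1~}
Polynomials of the shape (\ref{cust}) are among the customary polynomials of
Farkas \cite{Far}, whose growth in Poisson PI algebras is studied in \cite{MPR}.
In a Poisson identity one may substitute products for the variables. Here only
Lie substitutions are available, and (\ref{alt}) is used instead.

\section{Replacement of arguments by even and odd variables}

Let $L$ be a Lie superalgebra, $E$ a nonzero finite dimensional superspace, and
$0\neq\rho\in KS_d$. Write $e\br{u}$ for $e\otimes u$.
Define $A_\rho(E,L)$ to be the free supercommutative algebra on $E\otimes L$
modulo the relations
\begin{equation}
  \sum_{\sigma\in S_d}\rho(\sigma)\prod_{i=1}^de_i\br{[y_{\sigma(i)},x_i]}=0
  \qquad(e_i\in E,\ x_i,y_i\in L). \label{rel}
\end{equation}
The elements of $E$ do not contribute to the multidegree.

All algebras below are defined by multilinear relations, so they are Schur
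functors of their spaces of generators. We use this as follows.
Let $\Phi\subset A_\rho(E,L)$ be multilinear in even generators $z_1,\dots,z_k$
and stable under their permutations.
Let $\Phi^\sharp$ be the span of all results of replacing the $z_i$ by members of
a new set of $r$ even and $r$ odd generators.
Since $KS_k$ is semisimple,
\begin{equation}
  \Phi^\sharp\cong\Phi\otimes_{S_k}(K^{r|r})^{\otimes k}. \label{sharp}
\end{equation}

First we extend (\ref{rel}) to an argument at any fixed depth.

\begin{prop}\label{pdepth}
Given $\rho$, $E$ and $k$, there are $m$ and $0\neq\beta\in KS_m$ such that
\[
  \sum_{\sigma\in S_m}\beta(\sigma)\prod_{i=1}^m
  e_i\br{x^k_i\cdots x^1_i\cdot y_{\sigma(i)}}=0
\]
holds identically in every $A_\rho(E,L)$.
\end{prop}
{\it Proof:}
Take $L$ free, and let $x_i^j,y_i$ be distinct even generators.
Let $\Phi_k$ be the span of all products
$\prod_{i=1}^me_i\br{x^k_{\sigma_k(i)}\cdots x^1_{\sigma_1(i)}\cdot y_i}$.
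Clearly $\dim\Phi_0\leq(\dim E)^m$.
Let $S_m$ permute the outermost variables $x^k_i$.
By (\ref{rel}) and Proposition \ref{plat}, only $\lambda\in H(r)$ occur in
$\Phi_k$, where $r=r(d)$.
So (\ref{hook}) and (\ref{sharp}) give $\dim\Phi_k\leq(2r)^m\dim\Phi_k^\sharp$.

In $\Phi_k^\sharp$ let each new generator $\theta$ act by the Leibniz rule.
We get products of the form spanning $\Phi_{k-1}$, in which each of the $km$
variables $z$ is either kept or replaced by some $[\theta,z]$.
Hence $\dim\Phi_k^\sharp\leq(2r+1)^{km}\dim\Phi_{k-1}$.
Thus $\dim\Phi_k\leq C^m$, with $C$ independent of $m$.
The required relation, for all choices of the $e_i$ from a basis, amounts to at
most $(C\dim E)^m$ linear conditions on $\beta$. For large $m$ this number is
less than $m!$. \qed

\medskip
Now fix a variety $\V$ and $l\geq1$.
Let $F$ be the free superalgebra of $\V$ on generators of two kinds, {\it plain}
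and {\it marked}, with countably many of each kind and parity.
Let $N$ be the ideal generated by $F^{(l-1)}$ and the marked generators, and put
$N^1=N$, $N^{p+1}=[N,N^p]$. Set
\[
  \bar L=F/N^2,\qquad L=F/N^3,\ \ F/N^4\ \mbox{ or }\ F/[N^2,N^2],\qquad
  A=A_\rho(E,L).
\]
The image of $N$ in $L$ is also denoted by $N$.
Substitutions that send marked generators into $N$ act on $L$ and $A$.
Formula (\ref{sharp}) holds provided that the $z_i$ and the new generators are
all of one kind.

Call a linear map $\psi$ on a multihomogeneous component of $\bar L^{\otimes k}$
{\it $d$-bounded} if, for every set $B$ of $d$ positions, there are nonzero
$\alpha,\beta\in KS_B$ such that identically
\begin{equation}
  \sum_\sigma\alpha(\sigma)\,\psi(\dots,y_{\sigma(i)},\dots)=0,\qquad
  \sum_\sigma\beta(\sigma)\,\psi(\dots,[y_{\sigma(i)},x_i],\dots)=0 .
  \label{bd}
\end{equation}
The displayed entries stand in the positions $i\in B$. The other entries are
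arbitrary and fixed.

Consider the following data.
\begin{itemize}
\item $\Phi\subset A$ is a multihomogeneous subspace, multilinear in $p$ disjoint
groups of even generators and stable under permutations within each group.
The $g$-th group has $k_g$ members, all of one kind.
\item $T_g$ is the component of multidegree $\nu_g$ in $L^{\otimes k_g}$ if the
group is plain, and in $N^{\otimes k_g}$ if it is marked.
\item $A'$ is a subspace of $A$.
\end{itemize}
Substitution defines a linear map
\begin{equation}
  \Phi\otimes T_1\otimes\dots\otimes T_p\longrightarrow A/A'. \label{ev}
\end{equation}
Define $\Phi^\sharp$ by using a separate new set of $r$ even and $r$ odd
generators, of the appropriate kind, for each group.

\begin{prop}\label{prep}
For every $d$ there are $r$ and a nonzero element $\tau$ of a symmetric group
algebra, depending only on $d$, with the following property.
Suppose that $\Phi$ is spanned by elements $\phi$ such that, for each $g$ and
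fixed values of the other groups, the map $T_g\to A/A'$ given by $\phi$ is the
composite of $T_g\to(\bar L^{\otimes k_g})_{\nu_g}$ with a $d$-bounded map.
Then the image of {\rm(\ref{ev})} has dimension at most
\begin{equation}
  \dim\Phi^\sharp\cdot\prod_{g=1}^p\dim A_\tau(K^{r|r},\bar L)_{\nu_g}.
  \label{est}
\end{equation}
\end{prop}
{\it Proof:}
Take $r=r(d)$, and let $\tau$ be the central idempotent of the square $\mu$ of
side $r+1$.
Let $R_g\subset(\bar L^{\otimes k_g})_{\nu_g}$ be the $S_{k_g}$-submodule
generated by the isotypic components with $\lambda\notin H(r)$ and by the tensors
\[
  \sum_\sigma\tau(\sigma)\,[y_{\sigma(1)},x_1]\otimes\dots\otimes
  [y_{\sigma(|\mu|)},x_{|\mu|}]\otimes u_{|\mu|+1}\otimes\dots\otimes u_{k_g}.
\]
On a fixed set of positions, the coefficient vectors of the identities of either
type in (\ref{bd}) form a left ideal, because the $y_i$ can be relabelled.
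By Proposition \ref{plat}, every $d$-bounded map therefore kills $R_g$.

Let $\bar T_g$ be the image of $T_g$ in $(\bar L^{\otimes k_g})_{\nu_g}/R_g$.
The map (\ref{ev}) factors through the tensor product of $\Phi$ and
$\bigotimes_g\bar T_g$ over $\prod_gS_{k_g}$. This space has dimension
\[
  \sum_{\lambda_1,\dots,\lambda_p\in H(r)}
  m_{\lambda_1,\dots,\lambda_p}(\Phi)\prod_gm_{\lambda_g}(\bar T_g).
\]
By (\ref{hook}) and (\ref{sharp}), the multiplicities of $\Phi$ occurring here sum
to at most $\dim\Phi^\sharp$.
The space $\bar T_g\otimes_{S_{k_g}}(K^{r|r})^{\otimes k_g}$ is a subquotient of
$A_\tau(K^{r|r},\bar L)_{\nu_g}$.
A second use of (\ref{hook}) gives (\ref{est}). \qed

\section{The exponential bound for solvable varieties}

We keep the notation of section 4 and assume that $\V$ satisfies (\ref{cust}).

\begin{prop}\label{pmain}
For all $l\geq1$, $\rho$ and $E$, there is a constant $C$ such that
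$\dim A_\rho(E,F/F^{(l)})_\nu\leq C^{|\nu|}$ for every multidegree $\nu$.
\end{prop}
{\it Proof:}
Every component of total degree $n$ is an image of the component multilinear in
$n$ even plain generators $x_1,\dots,x_n$. So it is enough to bound the latter.
We call $x_1,\dots,x_n$ the {\it labels}.
For $l=1$ the bound is $(\dim E)^n$.
Assume the assertion for $l$, for all $\rho$ and $E$, and fix $\rho,E$ for the
case $l+1$.

Choose $d_1\geq\max(2,d_0)$ at least as large as the number of factors in
(\ref{rel}) and as the numbers $m$ of Proposition \ref{pdepth} for $k\leq3$.
Put $d=d_1^2$, and take $r,\tau$ from Proposition \ref{prep}.
Since $\bar L$ is a quotient of $F/F^{(l)}$, there is $C_0\geq1$ with
\begin{equation}
  \dim A_\tau(K^{r|r},\bar L)_\nu\leq C_0^{|\nu|}. \label{ind}
\end{equation}
All implied constants below are independent of $n$.

\medskip\noindent
{\it Step 1. Reduction to $N^4$.}
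In multidegrees free of marked generators, $[N^2,N^2]$ coincides with
$F^{(l+1)}$. So we may work with $F/[N^2,N^2]$.

For a multigraded ideal $I$ of $L$, let $B(I)\subset A_\rho(E,L)$ be the
subalgebra generated by $E\otimes I$.
As a $B(I)$-module, $A_\rho(E,L)$ is generated by homogeneous lifts of a basis of
$A_\rho(E,L/I)$.
Hence bounds $C_1^n$ and $C_2^n$ for the multilinear parts of $B(I)$ and
$A_\rho(E,L/I)$ give the bound $(C_1+C_2)^n$ for $A_\rho(E,L)$.
The algebra $A_\rho(E,\bar L)$ is covered by induction.
It remains to treat $B(N^p)$ for $L=F/N^{p+1}$ with $p=2,3$, and $B(N^4)$ for
$L=F/[N^2,N^2]$.

In the first case the multilinear part is spanned by products of $m\leq n$
factors $e\br{h_1\cdots h_{p-1}\cdot h_p}$ with $h_g\in N$.
Regard the entries in the $g$-th place of these factors as values of a marked
group.
If the other entries lie in $N$, a factor is defined for every $h_g\in L$ and
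vanishes for $h_g\in N^2$.
The resulting map on $\bar L^{\otimes m}$ is $d$-bounded by Proposition
\ref{pdepth}.
Apply Proposition \ref{prep} with $A'=0$.
We have $\dim\Phi^\sharp\leq((2r)^p\dim E)^m$, and there are at most $p^n$ ways
to distribute the labels among the groups.
With (\ref{ind}) this gives an exponential bound.

From now on $L=F/[N^2,N^2]$. Thus $N^2$ is abelian, and elements of $N$ commute
as operators on $N^2$.

\medskip\noindent
{\it Step 2. A sequence of subspaces.}
Write $|u|$ for the number of labels in a Lie monomial $u$.
A {\it finished factor} is an element $e\br{u}$, where $u$ is a Lie monomial with
$|u|\leq1$.
An {\it open factor} is an expression
\begin{equation}
  e\br{\,h\,u_1\cdots u_k\cdot[a,b]\,},\qquad h\in N,\quad u_i\in L,\quad k\geq0,
  \label{open}
\end{equation}
where $h$ and the $u_i$ are multihomogeneous, and $a,b$ are Lie monomials each
containing a marked generator. In particular $[a,b]\in N^2$.
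The {\it length} of (\ref{open}) is $k$.
Its {\it weight} is $\max(|a|,|b|)$ if $|a|+|b|\geq2$, and $0$ otherwise.

Put $s_j=(2/3)^jn$, and let $J=O(\log n)$ be the least integer with $3s_J<1$.
In each round $j=0,\dots,J$ we shall introduce a new set $\Theta_j$ of $4r$
generators.
A pair $(Z,\nu)$, where $Z$ is a set of labels occurring in $\nu$, is
{\it $j$-admissible} if
\begin{itemize}
\item $\nu$ has degree at most one in each label, total degree at most $9s_i$ in
$\Theta_i$ for each $i\leq j$, and degree zero in all other generators;
\item at most $3s_j$ of the labels occurring in $\nu$ lie outside $Z$.
\end{itemize}
For such a pair, let $S_j(Z,\nu)\subset A_\nu$ be the span of the products of
finished and open factors in which
\begin{itemize}
\item the labels in the finished factors form the set $Z$;
\item there are at most $3s_j$ open factors, of total length at most $3s_j$ and
total weight at most $s_j$.
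\end{itemize}
Define
\[
  D_j=\max_{(Z,\nu)\ j\mbox{\scriptsize-admissible}}
  C_0^{-|\nu|}\dim S_j(Z,\nu).
\]

\medskip\noindent
{\it Step 3. The initial round.}
The multilinear part of $B(N^4)$ is spanned by products of $m\leq n$ factors
$e\br{h_2h_1\cdot[c,c']}$ with $h_1,h_2,c,c'\in N$.
Regard the entries $h_1$ and the entries $h_2$ as values of two marked groups.
Since $h_1$ and $h_2$ commute on $N^2$, either can be written outermost.
In that position it may range over $\bar L$, and Proposition \ref{pdepth} shows
that the resulting map is $d$-bounded.
So Proposition \ref{prep} applies with $A'=0$. Let $\Theta_0$ be its new
generators.

The factors in $\Phi^\sharp$ are rewritten by
\[
  \theta_2\theta_1\cdot[c,c']
  =c\cdot[\theta_2,[\theta_1,c']]-c'\cdot[\theta_2,[\theta_1,c]] .
\]
After expansion into monomials, these give open factors of length zero.
Hence $\Phi^\sharp$ lies in a sum of spaces $S_0(\emptyset,\nu)$ with
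$|\nu|\leq3n$.
There are at most $3^n$ distributions of the labels, and polynomially many
choices of $m$ and of the degrees in $\Theta_0$.
So the multilinear part of $B(N^4)$ has dimension at most $2^{O(n)}D_0$.

\medskip\noindent
{\it Step 4. Replacement.}
Let $j<J$, and filter $S_j(Z,\nu)$ by the total length $k$.
Fix $k$, and let $A'$ be the span of the allowed products of total length less
than $k$.
Fix also the number $m$ of open factors.
Regard the $m$ entries $h$ as values of a marked group of multidegree $\nu_1$, and
the $k$ entries $u_i$ as values of a plain group of multidegree $\nu_2$.
Let $\Phi$ be spanned by all the corresponding products with distinct generators
in place of these entries.
We check the hypothesis of Proposition \ref{prep}.

All these entries act on $N^2$, so only their images in $\bar L$ matter.
The entries $h$ are outermost and are treated as in Step 3.
Interchanging two adjacent entries $u_i$, or moving a $u_i$ past $h$, changes a
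product by an element of $A'$; for the latter note that $[h,u_i]\in N$.
Among any $d=d_1^2$ positions of the plain group, either $d_1$ lie in distinct
factors or $d_1$ lie in a single factor.
In the first case move them outermost and use Proposition \ref{pdepth}.
In the second case a transposition gives the first identity in (\ref{bd}) modulo
$A'$.
For the second identity, make $d_0$ of the positions adjacent and use
(\ref{cust}), whose lower terms have smaller length.
So the maps are $d$-bounded.

Let $\Theta_{j+1}$ be the new generators.
By (\ref{est}) and (\ref{ind}), the products under consideration span modulo $A'$
a space of dimension at most
\begin{equation}
  C_0^{|\nu_1|+|\nu_2|}\dim\Phi^\sharp . \label{round}
\end{equation}
The degree of $\Phi^\sharp$ in $\Theta_{j+1}$ is $m+k\leq6s_j=9s_{j+1}$.
Its total degree is $|\nu|-|\nu_1|-|\nu_2|+m+k$.

\medskip\noindent
{\it Step 5. Halving.}
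In $\Phi^\sharp$ a former open factor has the form
$e\br{\theta\,\eta_1\cdots\eta_i\cdot[a,b]}$, where $\theta$ and the $\eta$'s
belong to $\Theta_{j+1}$ and $\theta$ is marked.
If its weight is zero, it is a finished factor, and we add its label, if it has
one, to $Z$. Call the enlarged set $Z'$.
There are at most $s_j$ factors of positive weight, and together they contain at
most $2s_j=3s_{j+1}$ labels.

Consider a factor of weight $t>0$.
Let the $\eta$'s act on $[a,b]$ by the Leibniz rule, which preserves $|a|$ and
$|b|$. Then use
\[
  \theta\cdot[a,b]=a\cdot[\theta,b]-b\cdot[\theta,a] .
\]
The two terms are alike, so take the first. Its entry $a\in N$ will be the new
$h$.
The monomial $b$ is a combination of monomials $y_1\cdots y_q\cdot\vartheta$,
where the $y$'s are generators and $\vartheta$ is a marked generator.
Write such a monomial as $y_1\cdots y_i\cdot b'$ with $|b'|=\lceil|b|/2\rceil$.
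Repeated use of
\[
  [v,[y,v']]=[y,[v,v']]-[[y,v],v']
\]
expresses $[\theta,y_1\cdots y_i\cdot b']$ as a combination of terms
$W\cdot[a',b']$.
Here $W$ is a subword of $y_1\cdots y_i$, and $a'$ is a monomial in $\theta$ and
the complementary letters.

Finally, let each letter of $W$ that is not a label act by the Leibniz rule on
everything to its right.
We obtain open factors whose length is the number of labels in $W$.
Their two inner monomials contain marked generators, and carry at most
$\lfloor|b|/2\rfloor$ and exactly $\lceil|b|/2\rceil$ labels respectively.
The new weight is $0$ if $|b|\leq1$, and is at most
$\lceil|b|/2\rceil\leq2t/3$ otherwise.

There are now at most $s_j\leq3s_{j+1}$ open factors, of total length at most
$3s_{j+1}$ and total weight at most $s_{j+1}$.
Therefore $\Phi^\sharp$ is contained in a sum of spaces $S_{j+1}(Z',\nu')$ with
$(Z',\nu')$ $(j+1)$-admissible and
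\[
  |\nu'|\leq|\nu|-|\nu_1|-|\nu_2|+6s_j .
\]

We count the choices of $k,m,\nu_1,\nu_2,Z',\nu'$.
Each of the at most $3s_j$ labels of $\nu$ outside $Z$ goes to $\nu_1$, to
$\nu_2$, to $Z'$, or to none of them.
The other data are $O(\log n)$ nonnegative integers, each at most $9n$.
With (\ref{round}) this gives
\[
  D_j\leq2^{O(\log^2n)}\,4^{3s_j}\,C_0^{6s_j}\,D_{j+1}.
\]
Since $\sum_js_j\leq3n$ and $J=O(\log n)$, we get $D_0\leq2^{O(n)}D_J$.

\medskip\noindent
{\it Step 6. The last round.}
As $3s_J<1$, the space $S_J(Z,\nu)$ is spanned by products of finished factors.
Each factor has at most one label, so we can order the factors to make the labels
increase from left to right.
The labels are then determined by $Z$ and by the positions that they occupy.

The total number of letters is at most $n+\sum_i9s_i\leq28n$.
Hence there are $2^{O(n)}$ choices for the division into factors, the
bracketings, the basis elements of $E$ and the positions of the labels.
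At most $27s_i$ letters come from $\Theta_i\cup\dots\cup\Theta_J$.
We decide successively, for $i=0,1,\dots$, which of these come from $\Theta_i$.
This leaves at most $\prod_i2^{27s_i}\leq2^{81n}$ choices.
There remain at most $(4r)^{27n}$ choices for the letters themselves.
So $D_J\leq2^{O(n)}$, and the induction is complete. \qed

\medskip\noindent
{\it Proof of Theorem 1:}
(i) Let $G$ be the free nilpotent Lie algebra of class two.
The semidirect product of $G$ with the left regular module $U(G)$ satisfies
(\ref{an}).
Evaluating $w(x_1,\dots,x_n)\cdot x_{n+1}$ at $x_{n+1}=1\in U(G)$ shows that
$c_{n+1}(\V)$ is at least the dimension of the multilinear part of degree $n$ in
$U(G)$.
By the PBW theorem this is the number of involutions in $S_n$, including the
identity. That number equals $\sum_\lambda\dim[\lambda]\geq\sqrt{n!}$.

(ii) Every multilinear Lie polynomial in $x_1,\dots,x_{n+1}$ has the form
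$w\cdot x_{n+1}$.
So $c_{n+1}(\V)$ is at most the dimension of the multilinear part of degree $n$
in $\M$, or equivalently in $\gr\M$.
By Proposition \ref{pcust}, this part is a quotient of the corresponding part of
$A_{\rho_0}(K,F)$.
Since $F^{(l)}=0$ for some $l$, Proposition \ref{pmain} applies. \qed

\medskip\noindent
{\bf Remark 2~}
It follows that $\AN$ is the only solvable variety of almost exponential growth.
For subvarieties of $\AN$, part (ii) is Volichenko's theorem \cite{Vol}.
The criterion can be read off from defining identities: a solvable variety has
exponential growth exactly when one of them is not a consequence of (\ref{an}).

\medskip\noindent
{\bf Remark 3~}
Every solvable variety satisfying a standard identity
\[
  \sum_{\sigma\in S_m}{\rm sgn}(\sigma)\,
  x_{\sigma(1)}\cdots x_{\sigma(m)}\cdot x_0=0
\]
has exponential growth.
Indeed, $U(G)$ maps onto the Grassmann algebra, in which no standard polynomial
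vanishes, so this identity fails in $\AN$.

\medskip
Proposition \ref{pcust} does not use solvability, but the constant in Proposition
\ref{pmain} grows with the derived length.
We do not know whether part (ii) of Theorem 1 holds for all varieties.

\end{document}
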